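\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{note}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Moduli of embeddings of affine three-space in affine four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the hypersurfaces of $\A^4$ which are isomorphic to $\A^3$ have
moduli of unbounded dimension. For every $m\ge3$ we give an explicit family of
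such hypersurfaces and classify its members completely. There are $m-1$ essential
parameters, and none is lost when variables are added. We also determine which
automorphisms of these hypersurfaces extend to $\A^4$: exactly those of Jacobian
one. As a corollary, there are families of arbitrarily large dimension of
non-isomorphic hypersurfaces of $\A^4$ whose complements are all isomorphic to the
complement of a hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

Let $g(u)=(u-r_1)\cdots(u-r_m)$ be a complex polynomial with $m\ge 3$ distinct
roots, where $r_1=0$. The plane curve $u\mapsto(g(u),ug(u))$ has the equation
\[ f(z,t)=(t-r_1z)\cdots(t-r_mz)-z^{m+1}=0 . \]
On $\A^4=\Spec\C[x,u,v,w]$, define successively the polynomials
\begin{equation}\label{eq:def}
\begin{aligned}
 z&=g(u)+xv, &\quad t&=uz+xw, &\quad y&=f(z,t)/x,\\
 Z&=z+g(y), & T&=t+yg(y), & P_g&=f(Z,T)/y .
\end{aligned}
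\end{equation}
This article is about the hypersurfaces $H_{g,c}=\{P_g=c\}$, for $c\in\C^*$. We
study them by viewing $\A^4$, with $m$ planes removed, as a bundle of affine lines
over an open subset of the threefold $xy=f(z,t)$.

The embedding problem asks for the classification of the closed embeddings of
$\A^k$ in $\A^n$, up to automorphisms of $\A^n$. There is only one class for lines
in the plane \cite{AM,Su}, and only one when $n\ge 2k+2$ \cite{Ka91,Sr}. The
Abhyankar--Sathaye conjecture predicted the same for $k=n-1$. For a long time,
inequivalent embeddings in codimension one were known only for other varieties:
acyclic surfaces \cite{KZ}, Danielewski surfaces \cite{FM}, and the Koras--Russell
cubic threefold. For the last of these, Dubouloz, Moser-Jauslin and Poloni
\cite{DMP} found two inequivalent embeddings in $\A^4$. They showed that all
automorphisms of the cubic extend to $\A^4$ for one embedding, but not for the
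other.

The conjecture was disproved for $n\ge 4$ in 2026, in a preprint of OpenAI
\cite{O1}. A second example in $\A^4$, which becomes a hyperplane after one
variable is added, appears in \cite{O2}. It is then natural to ask how far the
conjecture is from being true. Do the embeddings of $\A^{n-1}$ in $\A^n$ fall into
countably many classes, or into families of bounded dimension? Does the image of
an embedding determine its class? For the cancellation problem, counterexamples
with arbitrarily many parameters were constructed by Asok, Dubouloz, Wendt and
Wittich \cite{ADWW}. We know of no such result for the embedding problem in
codimension one.

We answer both questions negatively, the first for all $n\geq 4$ and the second
for $n=4$. Each $H_{g,c}$ is isomorphic to $\A^3$ (theorem \ref{thm:A3}). Two of
them, $H_{g,c}$ and $H_{h,d}$, are equivalent if and only if
\[ h(au)=a^mg(u)\quad\text{and}\quad d=a^{m^2+m-1}c
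   \qquad\text{for some } a\in\C^*, \]
and the same condition governs the equivalence of their cylinders in any
$\A^{n}$ (theorem \ref{thm:class}). An automorphism of $H_{g,c}$ extends to $\A^4$
if and only if its Jacobian is $1$ (theorem \ref{thm:ext}). So each $H_{g,c}$ is
the image of a one-parameter family of inequivalent embeddings. Finally, no
non-trivial automorphism of $\A^4$ of finite order preserves $H_{g,c}$.

The construction \eqref{eq:def} is modelled on \cite{O1}, where the curve is a
cuspidal cubic. Its two ideas, thickening the parametrization of a singular curve
and translating the curve along itself, are due to that work. What is new here is
the rigidity of the singular fibre $\{P_g=0\}$, from which both the classification
and the extension theorem follow. As in \cite{DMP}, we first show that an ambient
automorphism has to respect a certain singular hypersurface. The Makar-Limanov
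invariant is not used. Its place is taken by a unit on the smooth locus of that
hypersurface, which turns out to determine all the data.

The two three-dimensional problems in this circle of questions are not settled
here. These are the case of planes in $\A^3$, and whether the cylinder over the
Koras--Russell cubic is $\A^4$. See section \ref{sec:rem}.

\section{A family of embeddings in $\A^4$}

\begin{defi}
Two hypersurfaces $H,H'$ of $\A^n$ are \emph{equivalent} if $\Phi(H)=H'$ for some
automorphism $\Phi$ of $\A^n$. Two closed embeddings $\iota,\iota'$ of a variety
in $\A^n$ are \emph{equivalent} if $\iota'=\Phi\circ\iota$ for some $\Phi$. In
either case we say \emph{stably equivalent} if the products with $\A^k$ are
equivalent in $\A^{n+k}$ for some $k\ge0$.
\end{defi}

\begin{note}
For $m\ge3$, let $\G_m$ be the set of monic polynomials of degree $m$ which have
simple roots and vanish at $0$. It is an open subset of $\A^{m-1}$. Fix
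$g\in\G_m$, with roots $r_1=0,r_2,\dots,r_m$, and put
\[ R=\C[x,u,v,w],\qquad \Gamma=\A^1\setminus\{r_1,\dots,r_m\},\qquad
   \gamma(\sigma)=(g(\sigma),\sigma g(\sigma)). \]
We attach a subscript $g$ to these and the other objects only when two
polynomials are compared.
\end{note}

We have $f=z^m(g(t/z)-z)$ and $f(0,t)=t^m$. Hence $f$ is irreducible, and $\gamma$
is the normalization of the curve $C=\{f=0\}$. It sends all the $r_i$ to the
origin, which is a singular point, and it maps $\Gamma$ isomorphically onto the
rest of $C$.

Both divisions in \eqref{eq:def} are exact. For the first,
$(z,t)\equiv\gamma(u)$ modulo $x$. For the second, since $g(0)=0$, there is a
polynomial $q$ in three variables such that
\[ f\bigl(z+g(y),\,t+yg(y)\bigr)=f(z,t)+y\,q(y,z,t). \]
Now $f\circ\gamma=0$, and $f$ has order $m$ at the origin. Therefore
\begin{equation}\label{eq:q}
P=x+q(y,z,t),\qquad q(y,0,0)=0,\qquad q\in(y,z,t)^{m-1}.
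\end{equation}

Let $B=\C[x,y,z,t]\subset R$, and let $\pi:\A^4\to V=\Spec B$ be the induced
morphism. The elements $x,z,t$ are algebraically independent, so $V$ is the
hypersurface $xy=f(z,t)$. The substitution $(x,y,z,t)\mapsto(P,y,Z,T)$ is
triangular. Thus $B$ is also generated by $P,y,Z,T$, with the single relation
\begin{equation}\label{eq:rel} Py=f(Z,T). \end{equation}
The common zeros of $x$ and $z$ in $V$ form the line $L=\{x=z=t=0\}$. Its inverse
image $\Pi=\pi^{-1}(L)$ is the disjoint union of the planes
$\Pi_i=\{x=0,\ u=r_i\}$.

\begin{lem}\label{lem:bundle}
The derivation $\partial=x\,\partial_u-g'(u)\,\partial_v-z\,\partial_w$ of $R$ is
locally nilpotent. It makes $\pi:\A^4\setminus\Pi\to V\setminus L$ a Zariski
locally trivial principal $\Ga$-bundle.
\end{lem}

\begin{proof}
We have $\partial x=\partial z=\partial t=0$. So $\partial$ vanishes on $B$ and is
locally nilpotent. The first two formulas of \eqref{eq:def} give $R_x=B_x[u]$. The
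identities
\[ u=\frac{t-xw}{z},\qquad v=\frac{g(u+xw/z)-g(u)}{x}-\frac{y}{z^m} \]
give $R_z=B_z[w]$. Finally, $\partial(u/x)=\partial(-w/z)=1$.
\end{proof}

\begin{thm}\label{thm:A3}
There exists $W\in R_P$ such that $R_P=\C[P^{\pm1},Z,T,W]$. In particular, for
every $c\ne0$, the map $(Z,T,W)$ is an isomorphism from $H_{g,c}$ to $\A^3$.
\end{thm}

\begin{proof}
By \eqref{eq:q}, $P$ vanishes on $L$. Hence $\Spec B_P$ is an affine open subset
of $V\setminus L$, and the bundle of lemma \ref{lem:bundle} is trivial over it.
By \eqref{eq:rel}, $B_P=\C[P^{\pm1},Z,T]$.
\end{proof}

We turn to the remaining fibre $S=\{P=0\}\subset\A^4$. In the coordinates
$(Z,T,y)$, the subscheme $\{P=0\}$ of $V$ is $C\times\A^1$, and $L$ is the curve
$(Z,T)=\gamma(y)$. Put $U=(C\times\A^1)\setminus L$. By lemma \ref{lem:bundle},
$S\setminus\Pi$ is a principal $\Ga$-bundle over $U$.

\begin{prop}\label{prop:S} The following hold.
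\begin{itemize}
\item[(i)] $S$ contains each $\Pi_i$ and is smooth along it. Near $\Pi_i$, the
function $Z$ generates the ideal of $\Pi_i$ in $S$, and both $y$ and $T-r_iZ$ lie
in the square of this ideal.
\item[(ii)] $S$ is reduced and irreducible. Its singular locus is
$\Sigma=\pi^{-1}(\{(0,0)\}\times\Gamma)$. Hence $0$ is the unique critical value
of $P$.
\end{itemize}
\end{prop}

\begin{proof}
Let $I=(x,u-r_i)\subset R$. Since $z,t\in I$, we have $xy=f(z,t)\in I^m$, so
$y\in I^{m-1}\subset I^2$. By \eqref{eq:q}, we also have $q\in I^2$. Modulo $I^2$,
this gives
\[ P\equiv x,\qquad Z\equiv g'(r_i)(u-r_i)+xv,\qquad T-r_iZ\equiv xw\equiv Pw . \]
As $g'(r_i)\neq0$, the elements $P$ and $Z$ generate $I/I^2$. This proves (i).

The scheme $S\setminus\Pi$ is integral, being an $\A^1$-bundle over $U$. Since $S$
is a hypersurface and $\dim\Pi=2$, it follows that $S$ is integral. By (i), its
singular points are those lying over the singular points of $U$. These are the
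points $(0,0,y)$ with $\gamma(y)\ne(0,0)$, that is, with $y\in\Gamma$. The other
fibres of $P$ are smooth by theorem \ref{thm:A3}.
\end{proof}

\section{Isomorphisms between the singular fibres}

The next proposition is the main step. It shows that the abstract variety $S$, and
even a cylinder over it, determines the functions $y$, $Z$ and $T$ up to one
scalar.

\begin{prop}\label{prop:rigid}
Let $g\in\G_m$ and $h\in\G_{m'}$, and let
$\varphi:S_g\times\A^k\to S_h\times\A^k$ be an isomorphism, where $k\ge0$. Then
$m'=m$, and there exists $a\in\C^*$ such that
\[ h(au)=a^mg(u),\qquad
   \varphi^*(y_h,Z_h,T_h)=(a\,y_g,\ a^mZ_g,\ a^{m+1}T_g). \]
\end{prop}

We first describe the smooth locus $M=(S\setminus\Sigma)\times\A^k$. Write
$D_i=\Pi_i\times\A^k$ and $D=D_1\cup\dots\cup D_m$, and consider the rational
functions
\[ \sigma=T/Z,\qquad \varepsilon=1-y/\sigma . \]

\begin{lem}\label{lem:unit} The following hold.
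\begin{itemize}
\item[(i)] $\sigma$ is regular on $M$ and takes every complex value. Moreover,
$(Z,T)=\gamma(\sigma)$.
\item[(ii)] The units of $M$ are the functions $\kappa\varepsilon^n$, with
$\kappa\in\C^*$ and $n\in\mathbb{Z}$.
\item[(iii)] The fibre $\{\varepsilon=1\}$ is reducible. Its complement in $M$ is
isomorphic to $\Gamma\times(\A^1\setminus\{0,1\})\times\A^{k+1}$, with $\sigma$ and
$\varepsilon$ as the first two coordinates.
\end{itemize}
\end{lem}

\begin{proof}
A point of $S\setminus\Pi$ where $Z=0$ also satisfies $T=0$, so it lies in
$\Sigma$. By proposition \ref{prop:S}(i), the divisor of $Z$ on $M$ is therefore
$D_1+\dots+D_m$, the function $\sigma$ is regular, and $\sigma=r_i$ on $D_i$. From
$f(Z,T)=0$ we get $Z=g(\sigma)$. It follows that the divisor of $\sigma-r_i$ is
$D_i$. Since $y$ vanishes to order at least two along every $D_i$, the function
$\varepsilon$ is regular on $M$ and equals $1$ on $D$.

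The open set $S\setminus(\Sigma\cup\Pi)$ is a principal $\Ga$-bundle over the
affine surface
\[ \{(\sigma,y):\sigma\in\Gamma,\ y\ne\sigma\}, \]
so this bundle is trivial. As $0\notin\Gamma$, the pair $(\sigma,\varepsilon)$
identifies this surface with $\Gamma\times(\A^1\setminus\{0\})$. Thus
\[ M\setminus D\cong\Gamma\times(\A^1\setminus\{0\})\times\A^{k+1}. \]
This completes the proof of (i). It also gives (iii), because
$\{\varepsilon=1\}$ contains the $m$ prime divisors $D_i$.

We also see that $\varepsilon$ has no zero on $M$. Every unit of $M\setminus D$ has
the form $\kappa\varepsilon^n\prod_i(\sigma-r_i)^{n_i}$. Its divisor on $M$ is
$\sum n_iD_i$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:rigid}]
The map $\varphi$ restricts to an isomorphism $M_g\to M_h$. By lemma
\ref{lem:unit}(ii), $\varphi^*\varepsilon_h=\kappa\varepsilon_g^{\pm1}$. On both
sides the only reducible fibre of $\varepsilon$ is the one over $1$, so
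$\kappa=1$.

Hence $\varphi$ identifies the two open sets $\{\varepsilon\neq1\}$. On these sets
$\sigma$ is a unit. By lemma \ref{lem:unit}(iii), $\varphi^*\sigma_h$ is then a
function of $\sigma_g$ and $\varepsilon_g$ alone, and the analogous statement holds
for $\varphi^{-1}$. For each value of $\varepsilon_g$ other than $0$ and $1$, we
obtain an isomorphism $\Gamma_g\to\Gamma_h$. Such an isomorphism is a M\"obius
transformation matching the punctures. So $m'=m$, and there are only finitely many
possibilities. One of them, say $\mu$, occurs for infinitely many values of
$\varepsilon_g$. Then $\varphi^*\sigma_h=\mu(\sigma_g)$ identically. By lemma
\ref{lem:unit}(i), $\mu$ has no pole in $\C$. Thus $\mu(\sigma)=a\sigma+b$ with
$a\ne0$.

From now on we omit the subscript $g$. Since $y_h=\sigma_h(1-\varepsilon_h)$,
\[ \varphi^*y_h=\frac{\mu(\sigma)\,y}{\sigma}\quad
   \text{if }\varphi^*\varepsilon_h=\varepsilon,\qquad\quad
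   \varphi^*y_h=\frac{\mu(\sigma)\,y}{y-\sigma}\quad
   \text{if }\varphi^*\varepsilon_h=\varepsilon^{-1}. \]
This function is regular at the singular points as well. Choose $y_0\in\Gamma$
with $\mu(y_0)\ne0$, and a local section of $(S\setminus\Pi)\times\A^k\to U$ near
$(0,0,y_0)$. Evaluate $\varphi^*y_h$ on this section at $(\gamma(\sigma),y_0)$, and
let $\sigma$ tend to $r_i$. The limit must be finite and independent of $i$.

This excludes the second case, since
$\sigma\mapsto\mu(\sigma)y_0/(y_0-\sigma)$ is injective. In the first case,
finiteness at $r_1=0$ forces $b=0$. Therefore $\varphi^*\sigma_h=a\sigma$ and
$\varphi^*y_h=ay$. Multiplication by $a$ maps $\Gamma_g$ onto $\Gamma_h$, so
$h(au)=a^mg(u)$. The formulas for $Z_h$ and $T_h$ follow from lemma
\ref{lem:unit}(i).
\end{proof}

\section{Classification of the hypersurfaces}

Put $e=m^2+m-1$. If $h(au)=a^mg(u)$, the roots of $h$ are the $ar_i$, and so
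\begin{equation}\label{eq:scale}
f_h(a^mz,a^{m+1}t)=a^{e+1}f_g(z,t).
\end{equation}

\begin{prop}\label{prop:ambient}
Let $g\in\G_m$, $h\in\G_{m'}$ and $c,d\in\C^*$. Suppose that an automorphism
$\Phi$ of $\A^{4+k}$ maps $H_{g,c}\times\A^k$ onto $H_{h,d}\times\A^k$. Then there
exists $a\in\C^*$ such that
\[ h(au)=a^mg(u),\qquad d=a^ec,\qquad \Phi^*P_h=a^eP_g, \]
\[ \Phi^*(y_h,Z_h,T_h)\equiv(a\,y_g,\ a^mZ_g,\ a^{m+1}T_g)\pmod{P_g}. \]
\end{prop}

\begin{proof}
By theorem \ref{thm:A3}, $P_g-c$ and $P_h-d$ are irreducible. So
$\Phi^*(P_h-d)=\lambda(P_g-c)$ for some $\lambda\in\C^*$. Each side has exactly one
critical value, by proposition \ref{prop:S}(ii). Comparing these values gives
$d=\lambda c$, and hence $\Phi^*P_h=\lambda P_g$. Thus $\Phi$ maps $S_g\times\A^k$
onto $S_h\times\A^k$. Let $a$ be given by proposition \ref{prop:rigid}. It remains
to prove that $\lambda=a^e$.

Omitting the subscript $g$, write $\Phi^*Z_h=a^m(Z+\alpha P)$ and
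$\Phi^*T_h=a^{m+1}(T+\beta P)$ with polynomials $\alpha,\beta$. Apply $\Phi^*$ to
the relation \eqref{eq:rel} for $h$, and use \eqref{eq:scale}. Modulo $P^2$, we get
\[ \lambda a\,Py\equiv a^{e+1}f(Z+\alpha P,\,T+\beta P)
   \equiv a^{e+1}P\bigl(y+\alpha f_z(Z,T)+\beta f_t(Z,T)\bigr). \]
Divide by $P$ and evaluate at a point of $\Sigma\times\A^k$. There both partial
derivatives vanish, while $y\neq0$. Hence $\lambda=a^e$.
\end{proof}

\begin{thm}\label{thm:class}
For $g\in\G_m$, $h\in\G_{m'}$ and $c,d\in\C^*$, the following are equivalent:
\begin{itemize}
\item[a)] $H_{g,c}$ and $H_{h,d}$ are equivalent;
\item[b)] $H_{g,c}$ and $H_{h,d}$ are stably equivalent;
\item[c)] $h(au)=a^mg(u)$ and $d=a^{m^2+m-1}c$ for some $a\in\C^*$.
\end{itemize}
No $H_{g,c}$ is stably equivalent to a hyperplane.
\end{thm}

\begin{proof}
Clearly a) implies b), and b) implies c) by proposition \ref{prop:ambient}. Assume
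c), and consider the linear automorphism
\[ \Lambda(x,u,v,w)=(a^ex,\ au,\ a^{m-e}v,\ a^{m+1-e}w). \]
Then $\Lambda^*(z_h,t_h)=(a^mz_g,a^{m+1}t_g)$. By \eqref{eq:scale} we obtain in
turn $\Lambda^*y_h=ay_g$, then $\Lambda^*(Z_h,T_h)=(a^mZ_g,a^{m+1}T_g)$, and then
$\Lambda^*P_h=a^eP_g$. This proves a). The last assertion holds because $P_g$ has
critical points and a coordinate has none.
\end{proof}

\begin{cor}\label{cor:moduli}
For all $n\ge4$ and $m\geq 3$, there is an algebraic family of hypersurfaces of
$\A^n$, parametrized by a non-empty open subset of $\A^{m-1}$, whose members are
all isomorphic to $\A^{n-1}$ and pairwise stably inequivalent.
\end{cor}

\begin{proof}
Take the hypersurfaces $H_{g,c}\times\A^{n-4}$, where $c\in\C^*$ and the
coefficient of $u^{m-1}$ in $g\in\G_m$ is $1$. The polynomial $P_g$ depends
polynomially on the coefficients of $g$. The normalization forces $a=1$ in
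condition c).
\end{proof}

\begin{example}
Let $g=u(u-1)(u+2)$. All the non-zero fibres of the single polynomial $P_g$ are
isomorphic to $\A^3$, and no two of them are stably equivalent.
\end{example}

\section{Extending automorphisms}

Fix $g\in\G_m$ and $c\in\C^*$, and write $H=H_{g,c}$. The \emph{Jacobian} of an
automorphism of $H$ is its Jacobian determinant under any identification of $H$
with $\A^3$. Equivalently, it is the constant by which the automorphism multiplies
a nowhere vanishing $3$-form.

\begin{thm}\label{thm:ext} The following hold.
\begin{itemize}
\item[a)] An automorphism of $H$ extends to an automorphism of $\A^4$ if and only
if its Jacobian is $1$.
\item[b)] For every automorphism $\varphi$ of $H$, the automorphism
$\varphi\times\id$ of $H\times\A^1$ extends to $\A^5$.
\item[c)] The group of automorphisms of $\A^4$ which preserve $H$ is torsion-free.
\end{itemize}
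\end{thm}

The obstruction to extending an automorphism is found on the singular fibre $S$,
which is disjoint from $H$.

\begin{lem}\label{lem:transl}
Let $\Phi$ be an automorphism of $\A^4$ with $\Phi(H)=H$. Then $\Phi^*P=P$, the
Jacobian of $\Phi$ is $1$, and $\Phi$ acts by a translation on each fibre of
$S\setminus\Pi\to U$.
\end{lem}

\begin{proof}
Proposition \ref{prop:ambient} gives $a\in\C^*$ with $g(au)=a^mg(u)$ and $a^e=1$.
Since $g'(0)\ne0$, the first equality implies $a^{m-1}=1$. As
$e=(m-1)(m+2)+1$, we get $a=1$. So $\Phi^*$ fixes $P$, and it fixes $y,Z,T$ modulo
$P$. In particular, $\Phi$ preserves every fibre of $\pi|_S$.

Let $\Omega=dx\wedge du\wedge dv\wedge dw$, and let $J$ be the Jacobian of $\Phi$.
For every $p\in R$,
\[ dx\wedge dz\wedge dt\wedge dp=x\,\partial(p)\,\Omega . \]
Indeed, both sides are derivations in $p$, and they agree on $x,z,t,u$, which
generate the fraction field of $R$. Differentiating $xy=f(z,t)$, we deduce
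\[ dy\wedge dZ\wedge dT\wedge dp=dy\wedge dz\wedge dt\wedge dp
   =-y\,\partial(p)\,\Omega . \]
Differentiating \eqref{eq:rel} then gives
\[ dP\wedge dy\wedge dZ\wedge dp=-f_t(Z,T)\,\partial(p)\,\Omega . \]
Apply $\Phi^*$ to this identity. Modulo $P$, it fixes both
$dP\wedge dy\wedge dZ$ and $f_t(Z,T)$. The latter equals $Z^{m-1}g'(\sigma)$ on
$S$, so it is a non-zero element of the domain $\C[S]$. We conclude that
\[ \partial\circ\Phi^*=J\,\Phi^*\circ\partial\quad\text{on }\C[S]. \]
Let $\tau$ be a fibre coordinate with $\partial\tau=1$, defined over an open subset
of $U$. Then $\Phi^*\tau=J\tau+b$, where $b$ is a function on that open subset.

Suppose that $J\neq1$. Then the fixed points $\tau=b/(1-J)$ form a section of
$S\setminus\Pi\to U$. Put $U'=U\cap\{y\ne0\}$. Since $y$ vanishes on $\Pi$, the part
of the bundle over $U'$ is the affine variety $S\cap\{y\ne0\}$. The section embeds
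$U'$ in it as a closed subvariety, so $U'$ is affine. Then the inverse image of
$U'$ under the finite map $\gamma\times\id:\A^2\to C\times\A^1$ is affine too. But
this inverse image is
\[ \{(\sigma,y):y(y-\sigma)\neq0\}\ \setminus\
   \{(r_i,r_j): i\ne j,\ j\neq1\}. \]
It is a smooth affine surface with a non-empty finite set removed, so it is not
affine. Therefore $J=1$, and $\Phi^*\tau=\tau+b$.
\end{proof}

The converse combines two classical devices: Alexander's rescaling of an
automorphism, and the substitution of a high power of a denominator, as in
Quillen's patching argument \cite{Qu}.

\begin{lem}\label{lem:lift}
For $k\geq0$, every automorphism $\varphi$ of $H\times\A^k$ with Jacobian $1$
extends to $\A^{4+k}$.
\end{lem}

\begin{proof}
Let $R'=R[w_1,\dots,w_k]$. Identify $H\times\A^k$ with $\A^{3+k}$ by means of the
coordinates $\xi=(Z,T,W,w_1,\dots,w_k)$. Then $\varphi$ is a composition of a
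translation, of elementary matrices, and of an automorphism $\psi$ which fixes the
origin and has linear part $\id$. Multiply the translation vector and the
off-diagonal entries of the matrices by a variable $s$, and replace $\psi(\xi)$ by
$s^{-1}\psi(s\xi)$. This gives a $\C[s]$-automorphism $\varphi_s^*$ of $\C[s][\xi]$
with $\varphi_0=\id$ and $\varphi_1=\varphi$.

By theorem \ref{thm:A3}, $R'_P=\C[P^{\pm1}][\xi]$. So $\varphi_s^*$ extends to an
automorphism of $R'_P[s]$ which fixes $P$. For each of the $4+k$ variables $p$ of
$R'$, we have
\[ (\varphi_s^*)^{\pm1}(p)-p\ \in\ s\,R'_P[s]. \]
Substitute $s=(P/c)^N$. This yields two mutually inverse automorphisms of $R'_P$,
which fix $P$. For $N$ large, the finitely many differences above lie in $R'$.
Both automorphisms then preserve $R'$. Modulo $P-c$, the first one is
$\varphi_1^*$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ext}]
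Let $\Phi$ preserve $H$. By lemma \ref{lem:transl}, it preserves $\Omega/(P-c)$.
It therefore preserves the residue of this form along $H$, which vanishes nowhere.
So $\Phi|_H$ has Jacobian $1$. Together with lemma \ref{lem:lift}, this proves a).

For b), let $\rho$ be the automorphism of $\A^5$ which multiplies the fifth
variable by the Jacobian of $\varphi$. By lemma \ref{lem:lift},
$\rho^{-1}\circ(\varphi\times\id)$ extends to $\A^5$. Compose this extension with
$\rho$.

For c), let $\Phi$ preserve $H$ and have finite order. A translation of finite
order is trivial, so $\Phi$ is the identity on $S$. At a smooth point of $S$, the
differential of $\Phi$ is the identity on a hyperplane, has determinant $1$ and has
finite order. Hence it is the identity. An automorphism of finite order is formally
linearizable at a fixed point, so $\Phi=\id$.
\end{proof}

\begin{cor}
Fix an embedding $\iota:\A^3\to\A^4$ with image $H$. For $\lambda\in\C^*$, put
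$\iota_\lambda(\xi_1,\xi_2,\xi_3)=\iota(\lambda\xi_1,\xi_2,\xi_3)$. Every embedding
of $\A^3$ with image $H$ is equivalent to exactly one $\iota_\lambda$. All these
embeddings are stably equivalent.
\end{cor}

\begin{proof}
Two embeddings with image $H$ differ by an automorphism of $H$. Apply parts a) and
b) of theorem \ref{thm:ext}.
\end{proof}

Note that every element of $\mathrm{SL}_3(\C)$, acting linearly on $H\cong\A^3$,
extends to $\A^4$. By part c), however, the action of a non-trivial finite subgroup
never extends as a group action.

\section{Further consequences and open questions}\label{sec:rem}

\subsection{The complement of a hyperplane}
The complement problem \cite{Kr} asks whether an irreducible hypersurface of $\A^n$
is determined up to isomorphism by its complement. Poloni \cite{Po19} gave
counterexamples for all $n\geq3$. In dimension four, the complement of a hyperplane
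is already shared by hypersurfaces with arbitrarily many moduli.

\begin{prop}
For every $g\in\G_m$, we have
$\A^4\setminus S_g\cong(\A^1\setminus\{0\})\times\A^3$. The varieties $S_g$ and
$S_h$ are isomorphic if and only if $h(au)=a^mg(u)$ for some $a\in\C^*$.
\end{prop}

\begin{proof}
The first assertion is theorem \ref{thm:A3}. The second follows from proposition
\ref{prop:rigid} and from the automorphism $\Lambda$ in the proof of theorem
\ref{thm:class}.
\end{proof}

Nothing of this kind occurs in $\A^3$. Suppose that the complement of a surface is
isomorphic to $(\A^1\setminus\{0\})\times\A^2$. Then its equation generates the
units modulo constants, so its non-zero fibres are planes. By a theorem of Kaliman
\cite{Ka02}, a polynomial on $\C^3$ whose general fibres are planes is a
coordinate.

\subsection{Fields of definition}

\begin{prop}
Suppose that $H_{g,1}\times\A^k$ is equivalent to a hypersurface defined over a
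subfield $K\subset\C$. Then the coefficients of $g$ are algebraic over $K$.
\end{prop}

\begin{proof}
Let $\theta$ be an automorphism of $\C$ over $K$. The coefficients of $P_g$ are
integer polynomials in those of $g$. Hence $H_{\theta(g),1}\times\A^k$ is equivalent
to the same hypersurface. By theorem \ref{thm:class},
$\theta(g)(u)=a^mg(u/a)$ with $a^e=1$. So $g$ has finitely many conjugates over
$K$.
\end{proof}

Thus, for fixed $n\ge4$, there is no bound on the transcendence degree needed to
define an embedding of $\A^{n-1}$ in $\A^n$ up to equivalence.

\subsection{Open questions}
Our arguments use that the equation of $H_{g,c}$ is unique up to a scalar. This is
false for holomorphic equations.

\begin{question}
Is there a holomorphic automorphism of $\C^4$ which takes $H_{g,c}$ to a
hyperplane?
\end{question}

By Kaliman's theorem, no construction of the present type can give a
non-rectifiable plane in $\A^3$. The construction does come close to the
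Koras--Russell cubic $X$. In the coordinates of \cite{Po26}, with the variables
renamed,
\[ X\times\A^1\cong\{xy+z^2+t^3=0,\ \ y=1+xa+2zb\}\subset\A^6 . \]
Outside one plane, this is a principal $\Ga$-bundle over the threefold
$xy+z^2+t^3=0$ with the line $x=z=t=0$ removed. The proof of lemma
\ref{lem:bundle} remains valid for $g=u^2$. It shows that $\A^4$, outside one
plane, is a principal $\Ga$-bundle over the same variety. We have not been able to
decide whether the two total spaces are isomorphic.

\begin{question}
Is $X\times\A^1$ isomorphic to $\A^4$?
\end{question}

\end{document}
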